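\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\diff}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Horizontal spheres and the sphere conjecture\\ for definite connections}
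\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine and Panov conjectured that $S^4$ and $\CPb$ are the only closed four-manifolds with a positive definite $\SO(3)$-connection. We prove this, up to homeomorphism, whenever the connection is reducible along a single immersed 2-sphere. No symmetry or curvature pinching is assumed. We also show that such a sphere exists (with branch points allowed) if and only if the associated symplectic Fano six-manifold is uniruled. The topological form of the conjecture is thereby reduced to uniruledness. The proofs rest on a count of horizontal spheres in the six-manifold in which, as for holomorphic spheres in dimension four, every solution contributes positively.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Fi}, Fine studied anti-self-dual Einstein metrics as solutions of an elliptic equation on the space of definite connections. When the scalar curvature is positive, Hitchin \cite{Hi} showed that the only closed solutions are $S^4$ and $\CPb$. The main question left open in \cite{Fi} is whether the equation is needed for this conclusion, or whether the open condition of positive definiteness is already enough.

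This article gives a criterion, involving only one 2-sphere in the four-manifold, under which the topological conclusion holds. The criterion is invariant under deformation, and it is met by every connection which can be deformed to an Einstein one. Its model is McDuff's theorem that one symplectic sphere of non-negative square forces a symplectic four-manifold to be rational or ruled \cite{Mc}.

\subsection{Definite connections and the sphere conjecture}

Throughout, $X$ is a closed connected four-manifold and $A$ is a metric connection in an $\SO(3)$-bundle $E\to X$. One calls $A$ \emph{definite} if $F_A(v,w)\ne0$ for all linearly independent $v,w$. Equivalently, the components of $F_A$ span a 3-plane of 2-forms on which the wedge product is definite. We orient $X$ so that it is positive.

The unit sphere bundle $\pi\colon Z\to X$ of a definite connection carries a natural symplectic form $\omega$, and either $c_1(Z)=2[\omega]$ or $c_1(Z)=0$ \cite{FP09}. In the first case $A$ is called \emph{positive definite}, and $Z$ is a symplectic Fano manifold.

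\begin{conjecture}[Fine--Panov \cite{FP09,Fi,FKP}]\label{conj}
If $X$ carries a positive definite connection, then it is diffeomorphic to $S^4$ or $\CPb$.
\end{conjecture}

The analogous conjecture for triples of symplectic forms, due to Donaldson \cite{Do}, has recently been settled in \cite{OAI}. Much less is known about Conjecture \ref{conj}. The only general constraint we know of is the inequality $2\chi+3\tau>0$ \cite{DR,FP09}. Fine and Panov proved the conjecture for connections invariant under a circle action \cite{FP15}. They also studied Riemannian metrics satisfying
\begin{equation}\label{riem}
W^++\frac s{12}>0,\qquad \Big(W^++\frac s{12}\Big)^2>\Ric_0^*\Ric_0 .
\end{equation}
For these the Levi-Civita connection on $\Lambda^+$ is positive definite, and they showed that $X$ is homeomorphic to a connected sum of at most three copies of $\CPb$ \cite[Theorem 3.12]{FP09}.

\subsection{A sphere theorem}

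We say that $A$ is \emph{reducible along} an immersion $g\colon S^2\to X$ if $g^*E$ has a non-zero parallel section. For example, the Levi-Civita connection on $\Lambda^+$ is reducible along a great sphere in $S^4$ and along a line in $\CPb$.

\begin{theorem}\label{sphere theorem}
Let $A$ be a positive definite connection over $X$ which is reducible along some immersed 2-sphere. Then $X$ is homeomorphic, preserving orientation, to $S^4$ or $\CPb$.
\end{theorem}

Nothing is assumed about the homology class, normal bundle or self-intersections of the sphere, nor about $\pi_1(X)$.

A parallel unit section lifts $g$ to a sphere in $Z$ which is tangent to the horizontal distribution of $A$. We will see that the lift is holomorphic for a natural almost complex structure $J$ tamed by $\omega$. By a \emph{horizontal sphere} we mean any non-constant $J$-holomorphic sphere tangent to the horizontal distribution. It may have branch points. Its \emph{degree} is its $\omega$-area, normalised so that the fibres of $\pi$ have area 2.

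\subsection{The link with uniruledness}

We call $(Z,\omega)$ \emph{uniruled} if some genus zero Gromov--Witten invariant $\langle\pt,a_1,\dots,a_k\rangle_\beta$ is non-zero, where $\beta\ne0$ and the $a_i$ have even degree. Apart from our restriction to even degrees, this is the definition of \cite{HLR}. Theorem \ref{sphere theorem} is contained in the following result.

\begin{theorem}\label{main}
For a positive definite connection over $X$, the following are equivalent.
\begin{enumerate}
\item There is a horizontal sphere in $Z$.
\item Every point of $Z$ lies on a horizontal sphere of degree at most 2.
\item The symplectic manifold $(Z,\omega)$ is uniruled.
\end{enumerate}
When they hold, $X$ is homeomorphic, preserving orientation, to $S^4$ or $\CPb$.
\end{theorem}

Algebraic Fano manifolds are uniruled, and one can ask the same of symplectic ones (see \cite{LR}). By Theorem \ref{main}, a positive answer in dimension six implies Conjecture \ref{conj} up to homeomorphism.

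The theorem has the following consequences, proved in \S\ref{consequences}.

\begin{corollary}\label{deformation}
The existence of a horizontal sphere is preserved along any path of positive definite connections.
\end{corollary}

\begin{corollary}\label{applications}
In each of the following cases $X$ is homeomorphic to $S^4$ or $\CPb$.
\begin{enumerate}
\item $X$ has a positive definite connection with a symmetry which acts non-trivially on $X$ and fixes pointwise a 2-sphere or a real projective plane. An involution suffices.
\item $X$ has a metric satisfying \eqref{riem} with an immersed totally geodesic 2-sphere.
\item $X$ has a positive definite connection which, over some open set, is isomorphic to the standard connection near a great sphere in $S^4$ or near a line in $\CPb$.
\end{enumerate}
\end{corollary}

The last item shows that no surgery on the standard examples which avoids one such sphere can produce new topology.

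\subsection{The method and earlier work}

The normal bundle of a holomorphic sphere in $Z$ has rank two, so these spheres are counted with signs and can cancel. Deformations of an immersed \emph{horizontal} sphere, by contrast, are governed by a Cauchy--Riemann operator on a line bundle. Meeting another horizontal sphere forces a section of this bundle to vanish once, and passing through a point forces it to vanish twice. As a result every solution counts $+1$, and a single sphere gives a non-zero invariant. The families of spheres obtained in this way control the topology of $X$.

Several ingredients are classical when $A$ comes from an anti-self-dual Einstein metric. The horizontal distribution is then a holomorphic contact structure, and horizontal curves are Legendrian curves, which Bryant \cite{Br} used to study minimal surfaces in $S^4$. Their deformations are controlled by the contact line bundle \cite{Me}. Mori's theory of rational curves \cite{Mo} was applied to contact varieties by Ye \cite{Ye} and LeBrun--Salamon \cite{LS}, and our \S\ref{topology} is a topological version of such arguments. Automatic transversality for line bundles is due to Gromov \cite{Gr} and Hofer--Lizan--Sikorav \cite{HLS}. Related work on non-integrable rank four distributions in dimension six includes \cite{McK,Bh,FPZ}. What is added here is a compact oriented moduli space of horizontal spheres, with positive counts, for an arbitrary positive definite connection.

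\subsection{What remains open}

Our results fall short of Conjecture \ref{conj} in two respects. First, we do not prove that a horizontal sphere always exists. For symplectic Fano four-manifolds the first sphere is supplied by Seiberg--Witten theory. For complex Fano manifolds it is supplied by Mori's theorem, of which there is now an analytic treatment \cite{DGX}. We know no substitute for either here. Second, we identify $X$ using Freedman's theorem, and so we say nothing about its smooth structure.

\section{Horizontal curves}

In this section we define the almost complex structure and show that, for a holomorphic sphere, being horizontal is a finite number of conditions. Cohomology has rational coefficients unless stated otherwise, and homology classes are identified with their Poincar\'e duals.

\subsection{The topology of $Z$}

We use the following facts from \cite[\S2]{FP09}. The connection splits $TZ=H_A\oplus V$, where $V$ is tangent to the fibres, and the summands are $\omega$-orthogonal. Identifying $\mathfrak{so}(E)\cong E$, the restriction of $\omega$ to $H_A$ at $z\in Z$ is a non-zero multiple of $\langle F_A,z\rangle$. The class $h=[\omega]$ is the Euler class of $V$. The fibrewise antipodal map $\gamma$ preserves $H_A$ and satisfies $\gamma^*\omega=-\omega$. Finally, $E\cong\Lambda^+$, so that $w_2(E)=w_2(X)$ and
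\[
\nu:=\int_Xp_1(E)=2\chi(X)+3\tau(X)>0 .
\]

Write $f$ for the class of a fibre, so $h(f)=2$. Since $\pi^*E\cong\R\oplus V$, we have
\begin{equation}\label{ring}
H^*(Z)=\pi^*H^*(X)\oplus h\,\pi^*H^*(X),\qquad h^2=\pi^*p_1(E),\qquad h\equiv\pi^*w_2(X)\bmod 2 .
\end{equation}

\begin{lemma}\label{top lemma}
~
\begin{enumerate}
\item Every class in $H^4(Z)$ or $H^6(Z)$ is the product of $h$ with another class.
\item If $\beta\in H_2(Z;\Z)$ and $h(\beta)$ is odd, then $\pi_*\beta$ has infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{ring} and $\nu\ne0$. For the second, $w_2(X)$ is non-zero on $\pi_*\beta$. On an oriented four-manifold $w_2$ has an integral lift, so it vanishes on torsion classes.
\end{proof}

\subsection{Admissible distributions}

We will perturb $H_A$ through distributions which need not come from connections. Let $H\subset TZ$ be any complement to $V$. Write $\theta\colon TZ\to V$ and $\Pi\colon TZ\to H$ for the projections. The curvature of $H$ is
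\[
\Omega\colon\Lambda^2H\to V,\qquad \Omega(v,w)=-\theta[v,w].
\]
We extend it to $TZ$ by composing with $\Pi$. The distribution is \emph{fat} if $\lambda\circ\Omega$ is non-degenerate on $H$ for each non-zero $\lambda\in V^*$.

For fat $H$, the wedge product is definite on the plane of forms $\lambda\circ\Omega$. So there is a basis $\lambda_1,\lambda_2$ of $V^*$ for which $\Omega_\C=(\lambda_1+i\lambda_2)\circ\Omega$ satisfies $\Omega_\C^2=0$ and $\Omega_\C\wedge\overline\Omega_\C\neq0$. Such a form has type $(2,0)$ for a unique complex structure on $H$. Hence there is an almost complex structure $J$, unique up to sign, which preserves $H$ and $V$ and makes $\Omega$ complex bilinear. For $0\ne v\in H$ and $w\in H$, we then have $\Omega(v,w)=0$ exactly when $w\in\C v$.

\begin{definition}
A complement $H$ to $V$ is \emph{admissible} if it is fat and one of $\pm J$ is tamed by $\omega$. We denote the tamed one by $J$. A \emph{horizontal sphere} for $H$ is a non-constant $J$-holomorphic map $u\colon S^2\to Z$ with $u^*\theta=0$.
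\end{definition}

Admissibility is an open condition in the affine space of complements to $V$. An immersed sphere tangent to $H$ has complex tangent planes, because $\Omega$ vanishes on them. After reparametrisation it is therefore a horizontal sphere.

\begin{lemma}
If $A$ is positive definite then $H_A$ is admissible.
\end{lemma}

\begin{proof}
At $z$, the forms $\lambda\circ\Omega$ are the $\langle F_A,y\rangle$ with $y\perp z$. Hence $H_A$ is fat, and these forms make up the real forms of type $(2,0)+(0,2)$. The $(1,1)$-part of $\langle F_A,z\rangle$ is then a non-zero element of the definite 3-plane, and so it has positive square. We can therefore choose the sign of $J$ so that $\omega$ tames $J|_{H_A}$.

If $\omega$ did not tame $J|_V$, it would tame $J|_{H_A}\oplus(-J|_V)$. Since $\Omega$ identifies $\Lambda^2_\C H_A$ with $(V,J)$, this structure has $c_1=0$, contradicting $c_1(Z)=2h$. As the summands are $\omega$-orthogonal, $\omega$ tames $J$.
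\end{proof}

\subsection{The vertical derivative of a holomorphic sphere}

Let $H$ be admissible. There is a real linear connection $\nabla$ in $V$ with
\begin{equation}\label{structure}
\diff^\nabla\theta=\Omega .
\end{equation}
To see this, take any connection $\nabla'$. The form $R=\Omega-\diff^{\nabla'}\theta$ vanishes on $\Lambda^2H$, and we may put
\[
\nabla_vs=\nabla'_vs+R(\Pi v,s)+\tfrac12R(\theta v,s).
\]
This depends smoothly on $H$. It need not preserve $J$.

Let $u\colon S^2\to Z$ be any smooth map and let $x+iy$ be a local holomorphic coordinate. We have $\Omega(u_x,Ju_x)=0$ and $u_y-Ju_x=2\,\delb_Ju(\del_y)$. It follows that
\begin{equation}\label{identities}
(u^*\theta)^{0,1}=\theta\circ\delb_Ju,\qquad
\diff^\nabla(u^*\theta)(\del_x,\del_y)=2\,\Omega\big(u_x,\delb_Ju(\del_y)\big).
\end{equation}

We will use the following standard facts repeatedly (see \cite[Appendix C]{MS}). A real Cauchy--Riemann operator $\bar D$ on a complex line bundle of degree $m$ over $S^2$ has real index $2(m+1)$. A non-trivial element of its kernel has exactly $m$ zeros, each counted with its order of vanishing. Suppose that $m\ge-1$ and that $p_1,\dots,p_a,q_1,\dots,q_b$ are distinct points with $2a+b=m+1$. Then
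\begin{equation}\label{interpolation}
s\mapsto\big(\bar Ds,\ s(p_i),\ \del s(p_i),\ s(q_j)\big)\quad\text{is an isomorphism},
\end{equation}
since it is injective and has index zero. Here $\del s$ is the $(1,0)$-derivative for any connection. We write $K$ for the canonical bundle of $S^2$.

\begin{lemma}\label{dichotomy}
Let $u$ be a $J$-holomorphic sphere of degree $d\ge1$. Either $u$ is horizontal, or $u^*\theta$ has exactly $d-2$ zeros, counted with positive multiplicities. In particular, a sphere of degree 1 is horizontal, and a sphere of degree 2 is either horizontal or everywhere transverse to $H$.
\end{lemma}

\begin{proof}
By \eqref{identities}, $u^*\theta$ is a section of $K\otimes u^*V$ which is killed by $\diff^\nabla$. On $(1,0)$-forms $\diff^\nabla$ is a real Cauchy--Riemann operator, and the bundle has degree $d-2$.
\end{proof}

\section{Ellipticity and horizontal spheres}

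The aim of this section is to describe horizontal spheres by a Fredholm equation and to study its linearisation.

\subsection{The linearised equations}

Fix $d\ge1$ and non-zero tangent vectors $v_1,\dots,v_{d-1}$ at distinct points of $S^2$. By Lemma \ref{dichotomy}, the horizontal spheres of degree $d$ are the zeros of
\[
\Phi(u)=\big(\delb_Ju,\ (u^*\theta)(v_1),\dots,(u^*\theta)(v_{d-1})\big).
\]
On maps of degree $d$ and Sobolev class $W^{2,4}$, this is a smooth Fredholm section of a Banach bundle. As $c_1(Z)=2h$, its index is
\begin{equation}\label{index}
(6+4d)-2(d-1)=2d+8 .
\end{equation}

Let $u$ be horizontal. We split a section of $u^*TZ$ as $\zeta=\xi+s$, with $\xi\in u^*H$ and $s\in u^*V$. Let $D$ be the linearisation of $\delb_J$ at $u$. By \eqref{structure}, the linearisation of $u\mapsto u^*\theta$ is
\[
T\zeta=\nabla s+\sigma(\xi),\qquad \sigma(\xi)=\Omega(\xi,\diff u).
\]
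Here $\sigma\colon u^*H\to K\otimes u^*V$ is complex linear. Where $\diff u\neq0$ it is onto, and its kernel is the tangent line of $u$.

Let $\mathcal C$ be the space of pairs $(\alpha,\epsilon)\in\Omega^1(u^*V)\oplus\Omega^{0,1}(u^*H)$ such that
\begin{equation}\label{compatible}
\diff^\nabla\alpha(\del_x,\del_y)=2\,\Omega\big(u_x,\epsilon(\del_y)\big).
\end{equation}
Linearising \eqref{identities} shows that $\theta D\zeta=(T\zeta)^{0,1}=\nabla^{0,1}s$, and that
\[
L\zeta:=(T\zeta,\Pi D\zeta)
\]
lies in $\mathcal C$. For a vector field $v$ on $S^2$,
\begin{equation}\label{reparam}
L(\diff u(v))=(0,\diff u\circ\delb v).
\end{equation}

\begin{lemma}
The linearisation of $\Phi$ at $u$ is the composition of $L$ with an isomorphism. In particular, it has the same kernel as $L$, and it is surjective if and only if $L$ maps onto $\mathcal C$.
\end{lemma}

\begin{proof}
By elliptic regularity it is enough to consider smooth sections. The linearisation is $L$ followed by
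\[
(\alpha,\epsilon)\mapsto\big(\epsilon+\alpha^{0,1},\alpha(v_1),\dots,\alpha(v_{d-1})\big).
\]
Given $\epsilon$ and $\alpha^{0,1}$, equation \eqref{compatible} is an inhomogeneous Cauchy--Riemann equation for $\alpha^{1,0}$, on a line bundle of degree $d-2$. By \eqref{interpolation}, it has a unique solution with prescribed values at $d-1$ points.
\end{proof}

Where the linearisation is surjective, the zero set of $\Phi$ is a manifold. We orient it as for holomorphic curves. The linearisation consists of a real Cauchy--Riemann operator and finitely many linear functionals. Such operators form an affine space, and the determinant line over this space is oriented by its complex linear members. The orientation does not depend on the $v_i$, since these range over a connected set.

\subsection{Immersed spheres}

\begin{proposition}\label{automatic}
Let $u$ be an immersed horizontal sphere of degree $d$.
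\begin{enumerate}
\item The operator $L$ maps onto $\mathcal C$. The map $\zeta\mapsto s$ identifies $\ker L$, modulo infinitesimal reparametrisations, with $\ker\nabla^{0,1}$.
\item The map $(u,p)\mapsto u(p)$, from horizontal spheres with a marked point to $Z$, is a submersion at $(u,p)$ for every $p$.
\item If $d\ge2$, then for every $p$ there is an immersed horizontal sphere $u'$ near $u$ with $u'(p)=u(p)$ and with a different tangent line at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\alpha,\epsilon)\in\mathcal C$. Since $u^*V$ has positive degree, we can solve $\nabla^{0,1}s=\alpha^{0,1}$. Then $\alpha-\nabla s$ has type $(1,0)$, so it equals $\sigma(\xi)$ for some $\xi$. Subtracting $L(\xi+s)$ reduces us to the case $\alpha=0$. Now \eqref{compatible} says that $\epsilon$ is tangent to $u$. It lies in the image of \eqref{reparam}, because $H^1(S^2,TS^2)=0$.

The same steps extend any $s\in\ker\nabla^{0,1}$ to an element of $\ker L$. If $L\zeta=0$ and $s=0$, then $\sigma(\xi)=0$, so $\zeta=\diff u(v)$ with $v$ holomorphic. This proves the first part.

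For $\zeta\in\ker L$ we have $\sigma(\xi)=-\nabla s$. Thus the value $\zeta(p)$, modulo the tangent line, is the same data as $(s(p),\del s(p))$. This can be prescribed by \eqref{interpolation}. Moving $p$ supplies the tangent line, and the second part follows.

For the third, use \eqref{interpolation} to find a non-trivial $s\in\ker\nabla^{0,1}$ which vanishes to second order at $p$ and also vanishes at $d-2$ other points. Its order at $p$ is then exactly two. So the normal part of the corresponding $\xi$ has a simple zero at $p$. Adding an infinitesimal reparametrisation, we may assume $\zeta(p)=0$. By the second part, the spheres near $u$ sending $p$ to $u(p)$ form a manifold. The vector $\zeta$ is tangent to it and moves the tangent line at $p$ to first order.
\end{proof}

\subsection{Positivity}

The next result has no analogue for general holomorphic spheres in a six-manifold.

\begin{proposition}\label{sign}
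Let $u$ be an immersed horizontal sphere of degree $d$, and let $2a+b=d+1$. Let $p_1,\dots,p_{a+b}\in S^2$ be distinct. For $i\le a$, let $Y_i$ be the point $u(p_i)$. For $i>a$, let $Y_i$ be a branch of an immersed horizontal sphere through $u(p_i)$ which is not tangent to $u$ at $p_i$.

Then, among horizontal spheres with $a+b$ marked points modulo reparametrisation, $(u,p_1,\dots,p_{a+b})$ is an isolated transverse solution of the constraints $u(p_i)\in Y_i$. Its sign is $+1$.
\end{proposition}

\begin{proof}
The linearised problem is
\[
\mathcal D(\zeta,w)=\big(D\zeta,\ (T\zeta)(v_j),\ \zeta(p_i)+\diff u(w_i)\bmod TY_i\big),\qquad w_i\in T_{p_i}S^2 .
\]
By \eqref{index}, its index is $2d+8+2(a+b)-6a-4b=6$. We will deform $\mathcal D$ to a complex linear operator, in such a way that the kernel is always the copy of $\mathfrak{sl}(2,\C)$ given by reparametrisations.

Choose a complex splitting $u^*H=TS^2\oplus N$, and write $\xi=\xi^T+\xi^N$. By \eqref{reparam}, the $TS^2$-component of $D\zeta$ is $\delb\xi^T+C(\xi^N+s)$, where $C$ has order zero. Let $\nabla_t$ be a path of connections in $u^*V$ from $\nabla_0=\nabla$ to a complex linear connection $\nabla_1$. Put
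\[
T_t\zeta=\nabla_ts+\sigma(\xi).
\]
Define $D_t\zeta$ by giving its three components. The $V$-component is $\nabla_t^{0,1}s$. The $TS^2$-component is $\delb\xi^T+(1-t)C(\xi^N+s)$. The $N$-component is determined by
\begin{equation}\label{Dt}
2\,\Omega\big(u_x,(D_t\zeta)(\del_y)\big)=\diff^{\nabla_t}(T_t\zeta)(\del_x,\del_y).
\end{equation}
Then $D_0=D$. Since $\diff^{\nabla_t}\nabla_ts$ is a curvature term, $D_t-D$ has order zero. So each $D_t$ is a real Cauchy--Riemann operator. Define $\mathcal D_t$ using $D_t$ and $T_t$. The operator $\mathcal D_1$ is complex linear.

Suppose that $\mathcal D_t(\zeta,w)=0$. By \eqref{Dt}, $T_t\zeta$ is a $\diff^{\nabla_t}$-closed $(1,0)$-form. It has $d-1$ zeros, so it vanishes, and $\nabla_ts=-\sigma(\xi)$.

For $i>a$, both $u$ and $Y_i$ are tangent to $H$, so $s(p_i)=0$. For $i\le a$, the vector $\zeta(p_i)$ is tangent to $u$, so $s$ and $\nabla_ts$ both vanish at $p_i$. Hence $s\in\ker\nabla_t^{0,1}$ has at least $d+1$ zeros, and $s=0$. It follows that $\xi^N=0$ and that $\xi^T$ is a holomorphic vector field. Finally $w_i=-\xi^T(p_i)$, because $Y_i$ is not tangent to $u$.

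So $\ker\mathcal D_t=\mathfrak{sl}(2,\C)$ for all $t$, and every $\mathcal D_t$ is surjective. The induced orientation of the kernel is the complex one at $t=1$, and hence also at $t=0$.
\end{proof}

\subsection{Branched spheres}

A limit of immersed spheres may have branch points, where Proposition \ref{automatic} does not apply. We deal with these by perturbing $H$. The first step is a local existence result, valid even where $\diff u$ vanishes.

\begin{lemma}\label{local}
Let $u$ be a horizontal sphere, $p\in S^2$ and $(\alpha,\epsilon)\in\mathcal C$. Near $p$ there is a smooth solution of $L\zeta=(\alpha,\epsilon)$ with $\zeta(p)=0$ and with $\del\xi(p)$ arbitrarily prescribed.
\end{lemma}

\begin{proof}
Work on a small coordinate disc centred at $p$, with polar coordinates $(r,\phi)$. Given $\xi$, define $s=I(\xi)$ by
\[
s(p)=0,\qquad \nabla_{\del_r}s=(\alpha-\sigma(\xi))(\del_r).
\]
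In a radially parallel frame of $u^*V$,
\[
I(\xi)(z)=\int_0^1(\alpha-\sigma(\xi))_{tz}(z)\,\diff t .
\]
So $I$ is a bounded affine map on each H\"older space $C^{k,1/2}$ of any disc centred at $p$.

As $J$ preserves the splitting, $\Pi D$ has order zero on sections of $u^*V$. In a complex frame of $u^*H$, the equation $\Pi D(\xi+I(\xi))=\epsilon$ therefore reads
\[
\delb\xi+B_1\xi+B_2I(\xi)=\epsilon,
\]
with $B_1,B_2$ smooth. On the unit disc, the map $\xi\mapsto(\delb\xi,\xi(0),\del\xi(0))$ from $C^{1,1/2}$ to $C^{0,1/2}\oplus\C^4$ has a bounded right inverse. When a small disc is rescaled to unit size, the remaining linear terms have small operator norm. So the equation has a solution with $\xi(p)=0$ and the prescribed $\del\xi(p)$. It is smooth by elliptic regularity and the mapping properties of $I$.

Put $\zeta=\xi+I(\xi)$ and $\rho=T\zeta-\alpha$. The pairs $L\zeta$ and $(\alpha,\epsilon)$ both satisfy \eqref{compatible} and have the same second entry, so $\diff^\nabla\rho=0$. By construction $\rho(\del_r)=0$. Thus $\rho(\del_\phi)$ is parallel along rays. It tends to zero at $p$, so $\rho=0$.
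\end{proof}

An infinitesimal variation of $H$ changes $\theta$ by a section $\varphi$ of $\Hom(TZ/V,V)$. Let $M\varphi$ be the resulting variation of $(u^*\theta,\Pi\delb_Ju)$, with $u$ fixed. Its first entry is $\varphi\circ\diff u$, and it is supported in the preimage of the support of $\varphi$. Since \eqref{identities} holds for every admissible distribution, $M\varphi\in\mathcal C$.

\begin{proposition}\label{universal}
Let $u$ be a simple horizontal sphere. Then $(\zeta,\varphi)\mapsto L\zeta+M\varphi$ maps onto $\mathcal C$. If $\diff u(p)=0$, then every element of $K_p\otimes H_{u(p)}$ is the first variation of $\diff u(p)$ along some element of the kernel.
\end{proposition}

\begin{proof}
The set $\Gamma\subset S^2$ of critical points and non-injective points of $u$ is finite \cite{MW}, \cite[Appendix E]{MS}. Away from $\Gamma$, the map $u$ is an embedding.

Suppose first that $(\alpha,\epsilon)\in\mathcal C$ vanishes near $\Gamma$. Choose $\varphi$, vanishing near $u(\Gamma)$, with $\varphi\circ\diff u=\alpha$. Then $(\alpha,\epsilon)-M\varphi=(0,\epsilon')$, where $\epsilon'$ vanishes near $\Gamma$. By \eqref{compatible}, $\epsilon'$ is tangent to $u$. Hence
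\begin{equation}\label{correction}
(\alpha,\epsilon)=L(\diff u(v))+M\varphi
\end{equation}
for a smooth vector field $v$. We may take $v$ to vanish at any one chosen point.

A general element of $\mathcal C$ is reduced to this case by subtracting $L\zeta$, where $\zeta$ agrees near each point of $\Gamma$ with a solution from Lemma \ref{local}. This proves surjectivity.

Now let $\diff u(p)=0$. Use Lemma \ref{local} and a cut-off function to choose $\zeta_0$ with $\zeta_0(p)=0$, with $\del\xi_0(p)$ prescribed, and with $L\zeta_0=0$ near $\Gamma$. Apply \eqref{correction} to $-L\zeta_0$, with $v(p)=0$. Then $(\zeta_0+\diff u(v),\varphi)$ lies in the kernel. Since $\diff u(v)$ vanishes to second order at $p$, the variation of $\diff u(p)$ is $\del\xi_0(p)$.
\end{proof}

\section{Counting horizontal spheres}\label{counting}

In this section and the next we assume that $H_A$ has a horizontal sphere. Let $\U$ be the path component of $H_A$ in the space of admissible distributions. \emph{From now on, $d$ is the least degree of a horizontal sphere for any $H\in\U$.} We call $\beta\in H_2(Z;\Z)$ \emph{minimal} if it is represented by a horizontal sphere of degree $d$ for some $H\in\U$.

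\subsection{The moduli spaces}

Let $\M(\beta)$ be the space of horizontal spheres for $H$ in a minimal class $\beta$, modulo $\PSL(2,\C)$. A curve covered by a horizontal sphere is itself horizontal, so all these spheres are simple. In a Gromov limit of horizontal spheres, each non-constant component is horizontal and so has degree at least $d$. There can thus be only one. Hence $\M(\beta)$ is compact, and it remains so when $H$ varies in a compact family.

Let $\M_1(\beta)\to\M(\beta)$ be the $S^2$-bundle given by adding a marked point. Let $\M_k(\beta)$ be its $k$-fold fibre product, with evaluation maps $\ev_i$ to $Z$.

\begin{definition}
We call $H\in\U$ \emph{regular} if two conditions hold for every minimal $\beta$. First, $L$ maps onto $\mathcal C$ at each point of $\M(\beta)$. Second, the section $(u,p)\mapsto\diff u(p)$ of $K\otimes\ev^*H$ over $\M_1(\beta)$ is transverse to zero.
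\end{definition}

For regular $H$, the space $\M(\beta)$ is a closed oriented manifold of dimension $2(d+1)$. The non-immersed spheres are the image of a closed manifold of dimension $2d$.

\begin{lemma}\label{generic}
Regular distributions are dense in $\U$. Any two are joined by a path whose parametrised moduli spaces are compact oriented cobordisms. Each minimal class is represented by an immersed horizontal sphere for some regular $H$.
\end{lemma}

\begin{proof}
Fix $H_0\in\U$. By compactness, there is a finite dimensional space $W$ of variations $\varphi$ which suffices in Proposition \ref{universal} for every horizontal sphere of degree $d$ and every branch point. The moduli space $\mathcal N$ parametrised by a small ball in $H_0+W$ is then a manifold. The branch points form a submanifold of codimension four in the corresponding space $\mathcal N_1$. Applying Sard's theorem to the projections to $W$ proves density. The same argument, applied to variations of a path with fixed regular endpoints, gives the cobordisms.

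The non-immersed spheres have measure zero in $\mathcal N$. So if $H_0$ has a sphere in the class $\beta$, then $\mathcal N$ contains an immersed one. By Proposition \ref{automatic}, it persists for an open set of distributions, and this set contains a regular one.
\end{proof}

It follows that the numbers
\[
N_\beta(a_1,\dots,a_k)=\int_{\M_k(\beta)}\ev_1^*a_1\cdots\ev_k^*a_k
\]
do not depend on the regular $H\in\U$ used to define them.

\subsection{Non-vanishing of the counts}

\begin{proposition}\label{positive count}
Let $H$ be regular, let $\beta$ be minimal and let $2a+b=d+1$. Let $c_1,\dots,c_b$ be immersed horizontal spheres. Then
\[
N_\beta(\underbrace{\pt,\dots,\pt}_a,[c_1],\dots,[c_b])\ge0 .
\]
The inequality is strict if some immersed horizontal sphere in the class $\beta$ meets $c_1,\dots,c_b$ non-tangentially at $b$ distinct points of its domain.
\end{proposition}

\begin{proof}
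By Proposition \ref{automatic}, each $c_j$ moves in a family of immersed horizontal spheres whose evaluation map is a submersion. So parametric transversality applies. For generic points and generic small deformations of the $c_j$, the product of the constraints is transverse to $\ev\colon\M_{a+b}(\beta)\to Z^{a+b}$. It also misses the images of two sets of codimension two, namely the non-immersed spheres and the configurations in which marked points coincide.

There are then finitely many solutions. None is tangent to $c_j$ at the corresponding marked point. Otherwise, sliding the point along both curves would give a non-zero solution of the linearised problem. By Proposition \ref{sign}, every solution counts $+1$.

For strictness, place the $a$ points on the given sphere, at further distinct points of its domain. By Proposition \ref{sign} this gives a transverse solution, which survives the small perturbation.
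\end{proof}

For $\beta\in H_2(Z;\Z)$, put $\bar\beta=-\gamma_*\beta$.

\begin{corollary}\label{nonvanishing}
Let $\beta$ be minimal.
\begin{enumerate}
\item $N_\beta(\pt,\beta,\dots,\beta)>0$, where $\beta$ is inserted $d-1$ times. If $d\ge3$, then also $N_\beta(\pt,\pt,\beta,\dots,\beta)>0$, where $\beta$ is inserted $d-3$ times.
\item For every $H\in\U$, each point of $Z$ lies on a horizontal sphere in the class $\beta$.
\item The class $\bar\beta$ is minimal.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a regular $H$ with an immersed sphere in the class $\beta$. The first claim follows from Proposition \ref{positive count}, with the $c_j$ supplied by Proposition \ref{automatic}(3). None are needed when $d=1$.

The second claim follows for regular $H$, and then for all $H$ by density and compactness.

If $H$ is admissible then so is $\gamma_*H$, with almost complex structure $-\gamma_*J$. As $\gamma$ fixes $H_A$, it preserves $\U$. Composing a horizontal sphere with $\gamma$ and with complex conjugation on $S^2$ proves the last claim.
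\end{proof}

\section{The topology of the four-manifold}\label{topology}

We now use the families of spheres found in \S\ref{counting} to determine $X$. Fix a regular $H$ and a minimal class $\beta$. By Corollary \ref{nonvanishing}, $\M(\beta)$ is non-empty, and so it contains immersed spheres.

Impose on $\M(\beta)$ the conditions of passing through $a$ generic points and meeting $b$ generic immersed horizontal spheres. As in Proposition \ref{positive count}, this cuts out a closed oriented manifold $B$ of dimension $2(d+1-2a-b)$. Over $B$ there is an oriented $S^2$-bundle $S\to B$, with one section for each constraint and an evaluation map $e\colon S\to Z$. The intersection numbers of $e_*[S]$ are values of $N_\beta$.

We recall that a map of non-zero degree onto a closed connected oriented manifold is injective on rational cohomology. Moreover, the fundamental group of some component of the domain has image of finite index.

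\subsection{Families through a point}

\begin{lemma}\label{contracted}
Suppose that $e$ maps a section of $S\to B$ to a point. Then $e$ is trivial on fundamental groups, and
\[
e^*c=\frac{c(\beta)}d\,e^*h\qquad\text{for all }c\in H^2(Z).
\]
If in addition $\dim B=2$ and $e_*[S]\ne0$ in rational homology, then $\int_Se^*h^2\neq0$, and $\pi\circ e\colon S\to X$ has non-zero degree.
\end{lemma}

\begin{proof}
The section carries the fundamental group of each component of $S$. A class in $H^2(S)$ which vanishes on the section and on the fibres is zero. This gives the first two claims.

By Lemma \ref{top lemma}, the pull-back of any class in $H^4(Z)$ is now a multiple of $e^*h^2$. So $e_*[S]\ne0$ forces $\int_S e^*h^2\ne0$. By \eqref{ring}, this integral equals $\nu\deg(\pi\circ e)$.
\end{proof}

\begin{proposition}\label{degree}
The least degree $d$ is 1 or 2.
\end{proposition}

\begin{proof}
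Suppose that $d\ge4$. Take $a=2$ and $b=d-4$, with the spheres in the class $\beta$. Then $\dim B=2$, and $e_*[S]\cdot\beta>0$ by Corollary \ref{nonvanishing}. The two point constraints give disjoint sections $\Sigma_1,\Sigma_2\subset S$, each mapped to a point. Comparing values on the fibres and on $\Sigma_2$ gives $e^*h=d[\Sigma_1]$. In the same way $e^*h=d[\Sigma_2]$. Hence $e^*h^2=0$, contradicting Lemma \ref{contracted}.

Suppose that $d=3$. Take $a=1$ and $b=0$. Then $e\colon S\to Z$ has degree $N_\beta(\pt,\pt)>0$. So $e^*$ is injective, and Lemma \ref{contracted} shows that $h$ spans $H^2(Z)$. Thus $b_2(X)=0$. This contradicts Lemma \ref{top lemma}, since $h(\beta)$ is odd.
\end{proof}

\subsection{Spheres of degree two}

\begin{proposition}\label{two}
If $d=2$, then $\pi_1(X)$ is finite and $b_2(X)\le1$. If moreover $X$ is simply connected, then $b_2(X)=0$.
\end{proposition}

\begin{proof}
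Take $a=1$ and $b=0$. Then $\dim B=2$ and $e_*[S]\cdot\beta=N_\beta(\pt,\beta)>0$. By Lemma \ref{contracted}, $\pi\circ e$ has non-zero degree, is trivial on fundamental groups, and pulls $H^2(X)$ back into a line. This proves the first claim.

Suppose that $X$ is simply connected with $b_2=1$. Let $c$ generate $H^2(X;\Z)$ and put $m=c(\pi_*\beta)$. Squaring the relation $e^*\pi^*c=\frac m2e^*h$ and dividing by the degree gives
\[
4\int_Xc^2=m^2\nu .
\]
Since $\int_Xc^2=\pm1$ and $\nu>0$, the sign is positive. Then $\chi=3$, $\tau=1$ and $\nu=9$. This gives $4=9m^2$, which is impossible.
\end{proof}

\subsection{Spheres of degree one}

When $d=1$, only finitely many spheres pass through a generic point. To build a useful family we use the conjugate class $\bar\beta$ as well.

\begin{proposition}\label{one}
If $d=1$, then $\pi_1(X)$ is finite, $b_2(X)=1$, and the intersection form of $X$ is negative definite.
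\end{proposition}

\begin{proof}
By Lemma \ref{top lemma}, $\pi_*\beta$ has infinite order. We have $\pi_*\bar\beta=-\pi_*\beta$ and $h(\bar\beta)=1$. Hence $\bar\beta\ne\beta$, and $\beta+\bar\beta=f$ in rational homology.

By Corollary \ref{nonvanishing}, the spheres in each of the two classes cover $Z$. The non-immersed ones cover a set of measure zero. So we can choose a point which lies on an immersed sphere of each class. By Proposition \ref{automatic}, the evaluation maps from the six-manifolds $\M_1(\beta)$ and $\M_1(\bar\beta)$ are local diffeomorphisms there. They define two local foliations of $Z$.

If these foliations agreed on an open set, then two simple spheres in different classes would share an open subset, contradicting unique continuation. So there is an open set on which their tangent lines differ. An immersed sphere in the class $\beta$ passing through this set meets immersed spheres in the class $\bar\beta$ non-tangentially at two distinct points. Proposition \ref{positive count} now gives
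\[
N_\beta(\bar\beta,\bar\beta)>0,\qquad N_\beta(\bar\beta,\beta)\ge0 .
\]

Let $S\to B$ be the family of spheres in the class $\beta$ which meet a generic immersed sphere $c_1$ in the class $\bar\beta$. Then $\dim B=2$ and
\[
\deg(\pi\circ e)=e_*[S]\cdot f=N_\beta(\bar\beta,\beta)+N_\beta(\bar\beta,\bar\beta)>0 .
\]
On the section of $S$, the map $e$ factors through $c_1\colon S^2\to Z$. So $e$ is trivial on fundamental groups, and $\pi_1(X)$ is finite.

If $c\in H^2(X)$ vanishes on $\pi_*\beta$, then $\pi^*c$ vanishes on both $\beta$ and $\bar\beta$. Thus $e^*\pi^*c$ vanishes on the fibres and on the section, so it is zero, and $c=0$. This shows that $b_2(X)=1$.

Finally, choose $c\in H^2(X)$ with $c(\pi_*\beta)=1$. On $\M_1(\beta)$, the class $\ev^*(h-\pi^*c)$ vanishes on the fibres. It is therefore pulled back from the four-manifold $\M(\beta)$, and its cube is zero. Since $\ev$ has degree $N_\beta(\pt)>0$, we get
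\[
0=\int_Z(h-\pi^*c)^3=2\nu+6\int_Xc^2 .
\]
Hence $\int_Xc^2<0$.
\end{proof}

\subsection{Proof of the sphere theorem}\label{conclusion}

Assume condition 1 of Theorem \ref{main}. Condition 2 follows from Corollary \ref{nonvanishing} and Proposition \ref{degree}. The converse implication is trivial.

By Propositions \ref{two} and \ref{one}, $\pi_1(X)$ is finite. The universal cover $\tilde X$ is then closed, and the pulled back connection is positive definite and has a horizontal sphere. The same propositions, applied to $\tilde X$, give $\chi(\tilde X)\le3$. On the other hand $\chi(X)=2+b_2(X)\ge2$. So the covering is trivial and $X$ is simply connected.

The intersection form of $X$ is now zero if $d=2$, and $(-1)$ if $d=1$. By Freedman's theorem \cite{Fr}, a closed smooth simply connected four-manifold is determined up to oriented homeomorphism by its intersection form. Hence $X$ is homeomorphic to $S^4$ or $\CPb$ respectively. This proves Theorem \ref{sphere theorem}, and all of Theorem \ref{main} except the equivalence with condition 3.\qed

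\section{A Gromov--Witten interpretation}

In this section we compare horizontal spheres with arbitrary holomorphic spheres and complete the proof of Theorem \ref{main}. Since $Z$ is monotone, its genus zero Gromov--Witten invariants are defined by counting spheres for a generic tame almost complex structure. They satisfy the usual axioms, including the divisor axiom and the WDVV equations \cite{RT,MS}.

\subsection{Reduction to low degree}

The following is an instance of the reconstruction argument of Kontsevich and Manin \cite{KM}.

\begin{lemma}\label{wdvv}
If $Z$ is uniruled, then either $\langle\pt\rangle_\beta\ne0$ for some $\beta$ with $h(\beta)=1$, or $\langle\pt,\pt\rangle_\beta\ne0$ for some $\beta$ with $h(\beta)=2$.
\end{lemma}

\begin{proof}
Among the non-zero invariants $\langle\pt,a_1,\dots,a_k\rangle_\beta$ with $\beta\neq0$ and $a_i$ homogeneous of even degree, choose one with $h(\beta)$ least, and then with $k$ least. By the fundamental class and divisor axioms, each $a_i$ has degree 4 or 6.

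Suppose that $k\ge2$. By Lemma \ref{top lemma}, $a_2=ha$ for some $a$. Apply the WDVV equation which compares the splittings $(\pt,a_1\,|\,h,a)$ and $(\pt,h\,|\,a_1,a)$, with $a_3,\dots,a_k$ as extra insertions. In each term, let $\beta'$ be the class of the factor containing $\pt$. For dimension reasons, the class inserted at the node has even degree.

Terms with $0<h(\beta')<h(\beta)$ vanish by our choice of $\beta$. Terms with $\beta'=0$ vanish because $\pt\cdot a_1=\pt\cdot h=0$. Only the terms with $\beta'=\beta$ remain, and they give
\[
\langle\pt,a_1,ha,a_3,\dots\rangle_\beta
=\langle\pt,h,a_1a,a_3,\dots\rangle_\beta
=h(\beta)\,\langle\pt,a_1a,a_3,\dots\rangle_\beta .
\]
This contradicts the minimality of $k$.

So $k\le1$. The moduli space with $k+1$ marked points has dimension $4h(\beta)+2(k+1)$. If $k=0$ this forces $h(\beta)=1$. If $k=1$ it forces $h(\beta)=2$ and $\deg a_1=6$.
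\end{proof}

\subsection{From uniruledness to horizontal spheres}

\begin{proposition}\label{vanishing}
If $H_A$ has no horizontal sphere, then $Z$ is not uniruled.
\end{proposition}

\begin{proof}
By Lemma \ref{dichotomy} there are no $J$-holomorphic spheres of degree 1, so all invariants of degree 1 vanish. It also follows that the spheres of degree 2 form a compact space, and each of them is everywhere transverse to $H_A$. By Gromov compactness, the same holds for a generic $J'$ close to $J$.

Let $h(\beta)=2$. The $J'$-holomorphic spheres in the class $\beta$ with a marked point mapping to a generic $z\in Z$ form a closed oriented four-manifold $B$. Let $S\to B$ be the corresponding $S^2$-bundle. The evaluation map $e\colon S\to Z$ has degree $\langle\pt,\pt\rangle_\beta$.

By transversality, $\theta$ identifies the vertical tangent bundle of $S$ with $e^*V$. So $e^*h$ is its Euler class. For any oriented $S^2$-bundle, the square of this class is pulled back from the base, as in \eqref{ring}. Here $e^*h$ vanishes on the section which maps to $z$, so $e^*h^2=0$. Hence $e^*h^3=0$. Since $h^3\ne0$, the degree of $e$ is zero. Lemma \ref{wdvv} completes the proof.
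\end{proof}

\subsection{From horizontal spheres to uniruledness}

\begin{proposition}\label{converse}
If $H_A$ has a horizontal sphere, then $Z$ is uniruled.
\end{proposition}

\begin{proof}
Let $H$ be regular and let $\beta$ be minimal. If $d=1$ then $\Phi=\delb_J$, and so $\langle\pt\rangle_\beta=N_\beta(\pt)>0$.

Suppose that $d=2$. By \S\ref{conclusion}, $X$ is a homotopy sphere. So $\beta=f$ generates $H_2(Z;\Z)$, and spheres in this class cannot bubble for any tame almost complex structure. The class $\eta=h/2$ satisfies $\eta^3=\pt$ and $\eta^2=f$.

Fix a regular value $z$ of $\ev\colon\M_1(f)\to Z$ and a point $p\in S^2$. Consider the equations
\begin{equation}\label{perturbed}
\delb_{J'}u=0,\qquad u(p)=z,\qquad (u^*\theta)^{1,0}_p=0 ,
\end{equation}
for maps in the class $f$, modulo reparametrisations fixing $p$. When $J'=J$, they cut out transversely the compact surface of horizontal spheres through $z$. For $J'$ close to $J$, their solutions form a nearby surface, by the implicit function theorem and compactness.

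Take $J'$ generic. The first two equations define a closed oriented four-manifold $B$. Let $q\colon S\to B$ be its $S^2$-bundle, with section $\Sigma$ given by $p$ and evaluation map $e$. The third equation in \eqref{perturbed} is the vanishing of a section of the line bundle $K_p\otimes V_z$ over $B$. Writing $\psi$ for the first Chern class of this bundle, we obtain
\[
N_f(\pt,f)=\int_Sq^*\psi\cdot e^*\eta^2 .
\]
The normal bundle of $\Sigma$ has Euler class $-\psi$. Comparing values on $\Sigma$ and on the fibres gives $e^*\eta=[\Sigma]+q^*\psi$. Since $e^*\eta$ vanishes on $\Sigma$, it follows that
\[
\langle\pt,\pt\rangle_f=\int_Se^*\eta^3=\int_Sq^*\psi\cdot e^*\eta^2=N_f(\pt,f)>0 .\qedhere
\]
\end{proof}

Propositions \ref{vanishing} and \ref{converse} complete the proof of Theorem \ref{main}.

\subsection{Proofs of the corollaries}\label{consequences}

\begin{proof}[Proof of Corollary \ref{deformation}]
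A path of positive definite connections gives a path of cohomologous symplectic forms on $Z$. By Moser's theorem they are all isomorphic, so condition 3 of Theorem \ref{main} is preserved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{applications}]
In each case we find an immersed sphere along which the connection is reducible, and apply Theorem \ref{sphere theorem}.

For the first case, recall from \cite{Fi} that $A$ determines an orientation and a Riemannian metric on $X$, for which $F_A$ identifies $\mathfrak{so}(E)$ with $\Lambda^+$. The symmetry preserves all of this. Along a fixed surface it acts on the normal planes by a non-trivial rotation, and so it acts on $\Lambda^+\cong\mathfrak{so}(E)\cong E$ by a non-trivial rotation. This rotation is parallel along the surface, because the symmetry preserves $A$. Its axis is a parallel line field. It has a parallel unit section over the universal cover of the surface, which is $S^2$.

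For the second case, the self-dual part of the area form of a totally geodesic sphere is a parallel section of $\Lambda^+$ along it. The third case follows from the same observation, since great spheres and lines are totally geodesic.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Bh} A. Bhowmick. On horizontal immersions of discs in fat distributions of type $(4,6)$. arXiv:2003.06565.

\bibitem{Br} R. L. Bryant. Conformal and minimal immersions of compact surfaces into the 4-sphere. \emph{J. Differential Geom.} 17 (1982).

\bibitem{DR} A. Derdzi\'nski and A. Rigas. Unflat connections in 3-sphere bundles over $S^4$. \emph{Trans. Amer. Math. Soc.} 265 (1981).

\bibitem{Do} S. K. Donaldson. Two-forms on four-manifolds and elliptic equations. In \emph{Inspired by S. S. Chern}, World Scientific, 2006.

\bibitem{DGX} Y.-H. Du, B. Guo and S.-Y. Xie. Analytic construction of rational curves on Fano manifolds. arXiv:2609.11612.

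\bibitem{FPZ} E. Fern\'andez, \'A. del Pino and W. Zhou. The h-principle fails for prelegendrians in corank 2 fat distributions. arXiv:2511.17780.

\bibitem{Fi} J. Fine. A gauge theoretic approach to the anti-self-dual Einstein equations. arXiv:1111.5005.

\bibitem{FKP} J. Fine, K. Krasnov and D. Panov. A gauge theoretic approach to Einstein 4-manifolds. arXiv:1312.2831.

\bibitem{FP09} J. Fine and D. Panov. Symplectic Calabi--Yau manifolds, minimal surfaces and the hyperbolic geometry of the conifold. \emph{J. Differential Geom.} 82 (2009).

\bibitem{FP15} J. Fine and D. Panov. Circle-invariant fat bundles and symplectic Fano 6-manifolds. arXiv:1407.0840.

\bibitem{Fr} M. H. Freedman. The topology of four-dimensional manifolds. \emph{J. Differential Geom.} 17 (1982).

\bibitem{Gr} M. Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.} 82 (1985).

\bibitem{Hi} N. J. Hitchin. K\"ahlerian twistor spaces. \emph{Proc. London Math. Soc.} 43 (1981).

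\bibitem{HLS} H. Hofer, V. Lizan and J.-C. Sikorav. On genericity for holomorphic curves in four-dimensional almost-complex manifolds. \emph{J. Geom. Anal.} 7 (1997).

\bibitem{HLR} J. Hu, T.-J. Li and Y. Ruan. Birational cobordism invariance of uniruled symplectic manifolds. \emph{Invent. Math.} 172 (2008).

\bibitem{KM} M. Kontsevich and Yu. Manin. Gromov--Witten classes, quantum cohomology, and enumerative geometry. \emph{Comm. Math. Phys.} 164 (1994).

\bibitem{LS} C. LeBrun and S. Salamon. Strong rigidity of positive quaternion-K\"ahler manifolds. \emph{Invent. Math.} 118 (1994).

\bibitem{LR} T.-J. Li and Y. Ruan. Symplectic birational geometry. In \emph{New perspectives and challenges in symplectic field theory}, Amer. Math. Soc., 2009.

\bibitem{Mc} D. McDuff. The structure of rational and ruled symplectic 4-manifolds. \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{MS} D. McDuff and D. Salamon. \emph{$J$-holomorphic curves and symplectic topology}. Second edition, Amer. Math. Soc., 2012.

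\bibitem{McK} B. McKay. Dual curves and pseudoholomorphic curves. arXiv:math/0101017.

\bibitem{Me} S. A. Merkulov. Moduli of compact Legendre submanifolds of complex contact manifolds. \emph{Math. Res. Lett.} 1 (1994).

\bibitem{MW} M. Micallef and B. White. The structure of branch points in minimal surfaces and in pseudoholomorphic curves. \emph{Ann. of Math.} 141 (1995).

\bibitem{Mo} S. Mori. Projective manifolds with ample tangent bundles. \emph{Ann. of Math.} 110 (1979).

\bibitem{OAI} OpenAI. Deforming hypersymplectic four-manifolds to hyperk\"ahler triples. Preprint, 2026, github.com/openai/math.

\bibitem{RT} Y. Ruan and G. Tian. A mathematical theory of quantum cohomology. \emph{J. Differential Geom.} 42 (1995).

\bibitem{Ye} Y.-G. Ye. A note on complex projective threefolds admitting holomorphic contact structures. \emph{Invent. Math.} 115 (1994).

\end{thebibliography}
}

\end{document}
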